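\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\var}{\mathrm{var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rate}{rate}

\title{Ergodicity criteria and optimal exponential rates\\
for Dawson--Watanabe type processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

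\begin{document}
\maketitle

\begin{quote}
\textit{Abstract:} We give necessary and sufficient conditions for the ergodicity and the exponential ergodicity in total variation of an arbitrary measure-valued branching process with immigration, and we identify the optimal exponent. Neither Grey's condition nor a moment of the immigration is assumed. For finitely many types the criteria are explicit: the noise must satisfy a rank condition on the types reached by immigration, and Grey's condition is needed only for the other types. The L\'evy measures may be singular. For one type the exponent is found in closed form. We also prove the strong Feller property for a class of superprocesses that need not die out. The results extend the exponential ergodicity theorems in total variation of Li (2020) and Chen and Ma (2026).

\medskip
\noindent\textit{Key words and phrases.} Superprocess, immigration, exponential ergodicity, total variation, Grey's condition, rank condition.

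\smallskip
\noindent\textit{MSC 2020 Subject Classification.} Primary 60J68; secondary 60J80, 60J35
\end{quote}

\section{Introduction}

A measure-valued branching process (MB-process) models a population whose members move and reproduce independently. The main examples are the Dawson--Watanabe superprocesses. When mass also arrives from outside, one obtains an MBI-process, which may have a nontrivial equilibrium. With finitely many types it is called a continuous-state branching process with immigration (CBI-process). Our general reference is Li (2011). In the subcritical case, weak convergence to equilibrium is governed by a logarithmic moment of the immigration; see Friesen (2019) and Horton et al.\ (2024).

Convergence in total variation was studied by Stannat (2003) for a class of superprocesses and by Li and Ma (2015) for one-type CBI-processes. For general superprocesses, Li (2020, Corollary~4.18) proved exponential ergodicity under three hypotheses: the immigration has a finite first moment, the branching is uniformly subcritical at every site, and the local part of the branching mechanism dominates a mechanism satisfying Grey's condition. In his coupling the two populations meet when their difference dies out, so the method requires extinction in finite time. For finitely many types, Friesen and Jin (2020) treated stable branching and Friesen et al.\ (2020) treated nondegenerate diffusion. Chen and Ma (2026) asked whether Grey's condition is necessary. They obtained exponential ergodicity without it, with an unspecified exponent, for one-type processes with linear immigration whose branching L\'evy measure is regular on some interval.

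The purpose of this paper is to replace such sufficient conditions by necessary and sufficient ones, with the best rate. Let $s(t)\in[0,1]$ be the size of the discontinuity, in total variation, of the law at time $t$ as a function of the initial state. Theorem~\ref{main} says that an MBI-process is ergodic in total variation if and only if it is weakly ergodic and $s(T)<1$ for some $T$. The optimal exponent is then
\[
r_*=\min\{\alpha,\theta,\sigma\},
\]
where $\alpha$ and $\theta$ are read from the Laplace transform of the total mass and $\sigma$ is the decay rate of $s(t)$. Grey's condition corresponds to the extreme case $s(t)=0$. Theorem~\ref{smooth} shows that $s(t)=0$ can also result from a smoothing motion and many small immigrants. For finitely many types, Theorem~\ref{finite} decides ergodicity and exponential ergodicity for all parameters.

Two points are left open. For infinitely many types we have no characterization of $s(T)<1$ in terms of the parameters; Examples~\ref{torus} and~\ref{still} show that it must involve the motion. For finitely many types we evaluate $r_*$ further only when all types satisfy Grey's condition or the stationary law has a density. This covers every one-type process.

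The basic couplings below are those of Li and Ma (2015) and Li (2020). The condition $s(T)<1$ is a local Dobrushin condition in the sense of Kulik (2018). Instead of Harris's theorem we use an inequality of Doeblin--Fortet type, which loses nothing in the exponent. It refines the passage from Wasserstein to total variation bounds in Madras and Sezer (2010).

Section~2 treats general MBI-processes, Section~3 superprocesses and Section~4 multi-type CBI-processes. Examples are collected in Section~5.

\section{General MBI-processes}

Let $E$ be a Lusin space, $M(E)$ the space of finite Borel measures on $E$ with the weak topology, and $B(E)^+$ the set of bounded nonnegative Borel functions, with supremum norm $\|\cdot\|$. For probabilities $P,P'$ on $M(E)$ put $D(P,P')=\frac12\|P-P'\|_\var$. A \emph{test function} is a Borel function $F:M(E)\to[0,1]$ that is Lipschitz for $\|\cdot\|_\var$. Lipschitz functions of finitely many integrals $\nu(f_i)$ approximate every bounded Borel function in $L^1(P+P')$. Hence
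\begin{equation}\label{test}
D(P,P')=\sup\{|P(F)-P'(F)|: F\text{ is a test function}\}.
\end{equation}

Let $(Q_t)$ be the semigroup of an MB-process and $(N_t)$ a skew convolution semigroup of probabilities on $M(E)$. This means that, with operators $V_t$ on $B(E)^+$,
\[
\int\e^{-\nu(f)}Q_t(\mu,\dd\nu)=\e^{-\mu(V_tf)},\qquad N_{r+t}=(N_rQ_t)*N_t .
\]
The MBI-process has transition probabilities $Q^N_t(\mu)=Q_t(\mu)*N_t$, where $Q_t(\mu)=Q_t(\mu,\cdot)$. We call it \emph{ergodic} if $Q_t^N(\mu)$ converges in total variation to a limit independent of $\mu$.

Put $\Phi_t(f)=-\log\int\e^{-\nu(f)}N_t(\dd\nu)$. Then $\Phi_{r+t}(f)=\Phi_t(f)+\Phi_r(V_tf)$, so $\Phi_t$ increases to a limit $\Phi_\infty$. Let $J(t)=\Phi_\infty(V_t1)$, so that $J(0)=\Phi_t(1)+J(t)$. Weak ergodicity is expressed by the following condition.

\begin{condition}\label{weak}
$J(0)<\infty$, and $\mu(V_t1)\to0$ as $t\to\infty$ for every $\mu\in M(E)$.
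\end{condition}

Under this condition $J(t)\to0$. If $Z_0,Z_1,\dots$ are independent and $Z_k$ has law $N_1Q_k$, then $\bE\exp\{-\sum_kZ_k(1)\}=\e^{-J(0)}>0$. By the zero-one law $\sum_kZ_k$ is a finite measure. Its law $N_\infty$ has Laplace exponent $\Phi_\infty$. Thus $N_\infty=(N_\infty Q_t)*N_t$, and $N_\infty$ is stationary.

Let $W$ be the Wasserstein distance for the metric $\rho(\mu,\nu)=1-\e^{-\|\mu-\nu\|_\var}$. Couple $Q_t^N(\mu)$ and $Q_t^N(\nu)$ as $Z+Y_+$ and $Z+Y_-$, where $Z$ and $Y_\pm$ are independent with laws $Q_t^N(\mu\wedge\nu)$ and $Q_t((\mu-\nu)_\pm)$. Since $\|Y_+-Y_-\|_\var\le Y_+(1)+Y_-(1)$, we get
\begin{equation}\label{W}
W(Q^N_t(\mu),Q^N_t(\nu))\le|\mu-\nu|(V_t1),\qquad
W(Q^N_t(\mu),N_\infty)\le\mu(V_t1)+J(t).
\end{equation}
The second bound assumes Condition~\ref{weak} and uses the laws $N_t$, $Q_t(\mu)$ and $N_\infty Q_t$ in the same way. Define
\[
m_t(\delta)=\sup\{D(Q^N_t(\mu),Q^N_t(\nu)):\|\mu-\nu\|_\var\le\delta\},\qquad s(t)=\lim_{\delta\downarrow0}m_t(\delta).
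\]
Both are nonincreasing in $t$. Convolution decreases $D$, so we may remove $\mu\wedge\nu$ and restrict the supremum to $\mu(1)+\nu(1)\le\delta$.

\begin{lemma}\label{DF}
For all $T,\delta>0$ and all probabilities $P,P'$ on $M(E)$,
\[
D(PQ^N_T,P'Q^N_T)\le m_T(\delta)D(P,P')+(1-\e^{-\delta})^{-1}W(P,P').
\]
\end{lemma}

\begin{proof}
We use the classical fact that a transport plan for a metric cost may leave the common mass in place. Here is a proof. Let $\Gamma(\dd\mu,\dd\nu)=P(\dd\mu)K(\mu,\dd\nu)$ be a coupling of $P$ and $P'$, and let $g=\dd(P\wedge P')/\dd P'$. Run a chain with initial measure $P_0=(P-P')_+$ and kernel $K$. After each step, stop it at its position $\nu$ with probability $1-g(\nu)$. The part still running after $k$ steps has distribution $P_k$, where $P_{k+1}=g\cdot(P_kK)$. Since $P_0+g\cdot(PK)=P$, induction gives $\sum_kP_k\le P$. So the chain stops almost surely. Its final distribution is at most $(1-g)P'=(P-P')_-$, with equality because the masses agree.

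Let $\Gamma'$ be the joint distribution of the initial and final positions. It has mass $D(P,P')$. The triangle inequality and $\sum_kP_k\le P$ give $\Gamma'(\rho)\le\Gamma(\rho)$. For Borel $F$ with values in $[0,1]$,
\[
Q^N_TF(\mu)-Q^N_TF(\nu)\le m_T(\delta)+(1-\e^{-\delta})^{-1}\rho(\mu,\nu).
\]
Integrate this against $\Gamma'$ and optimize over $F$ and $\Gamma$.
\end{proof}

The next lemma makes pointwise estimates uniform. Write $d_t(\mu)=D(Q_t^N(\mu),N_t)$.

\begin{lemma}\label{baire}
Let $\ep_1,\ep_2,\dots$ be functions on $[0,\infty)$. Suppose that for each $\mu$ there is $n$ with $d_t(\mu)\le\ep_n(t)$ for all $t$. Then there are $n$ and $\delta>0$ such that $d_t(\mu)\le2\ep_n(t)$ for all $t$ and all $\mu$ with $\mu(1)\le\delta$. In particular $s(t)\le4\ep_n(t)$.
\end{lemma}

\begin{proof}
By \eqref{test} and \eqref{W}, $d_t$ is lower semicontinuous on the complete metric space $(M(E),\|\cdot\|_\var)$. So the sets $\{\mu:d_t(\mu)\le\ep_n(t)\text{ for all }t\}$ are closed. By Baire's theorem one of them contains $\mu_0+\mu$ for some $\mu_0$ and all $\mu$ with $\mu(1)\le\delta$. Finally, $Q_t^N(\mu_0+\mu)=Q_t(\mu)*Q_t^N(\mu_0)$ gives
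\[
d_t(\mu)\le D\big(Q_t(\mu)*N_t,\,Q_t(\mu)*Q^N_t(\mu_0)\big)+d_t(\mu_0+\mu)\le d_t(\mu_0)+d_t(\mu_0+\mu).\qedhere
\]
\end{proof}

For $g\ge0$ put $\rate(g)=\liminf_{t\to\infty}-t^{-1}\log(1\wedge g(t))\in[0,\infty]$, and let
\[
\alpha=\rate(\|V_t1\|),\qquad\theta=\rate(J),\qquad\sigma=\rate(s).
\]
Apply Lemma~\ref{DF} to $Q_t^N(\mu)$ and $Q_t^N(\nu)$, and let $\|\mu-\nu\|_\var\to0$ and then $\delta\to0$. By \eqref{W} we obtain $s(t+T)\le s(t)s(T)$. Consequently
\begin{equation}\label{sigma}
\sigma=\sup_{T>0}\{-T^{-1}\log s(T)\}.
\end{equation}
Under Condition~\ref{weak} the \emph{optimal exponent} is $r_*=\inf_\mu\rate\big(D(Q^N_t(\mu),N_\infty)\big)$. The process is \emph{exponentially ergodic} if Condition~\ref{weak} holds and $r_*>0$.

\begin{theorem}\label{main}
{\rm(i)} An MBI-process is ergodic if and only if Condition~\ref{weak} holds and $s(T)<1$ for some $T>0$.

{\rm(ii)} Under Condition~\ref{weak} we have $r_*=\min\{\alpha,\theta,\sigma\}$.

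{\rm(iii)} If $0<r<\sigma$ and $\|V_t1\|+J(t)=O(\e^{-rt})$, there is a constant $C$ such that
\[
\|Q^N_t(\mu)-N_\infty\|_\var\le C(1+\mu(1))\e^{-rt},\qquad t\ge0,\ \mu\in M(E).
\]
This applies to every $r\in(0,r_*)$.
\end{theorem}

\begin{proof}
Assume Condition~\ref{weak} and put $u(t)=D(Q_t^N(\mu),N_\infty)$. By Lemma~\ref{DF} and \eqref{W},
\begin{equation}\label{rec}
u(t+T)\le m_T(\delta)u(t)+(1-\e^{-\delta})^{-1}[\mu(V_t1)+J(t)].
\end{equation}
If $s(T)<1$, choose $\delta$ with $m_T(\delta)<1$. Taking upper limits in \eqref{rec} gives $u(t)\to0$.

Conversely, suppose the process is ergodic. Then $\exp\{-\mu(V_t1)-\Phi_t(1)\}$ has a positive limit independent of $\mu$, which is Condition~\ref{weak}. Also $d_t(\mu)\to0$ for all $\mu$. Lemma~\ref{baire}, with $\ep_n=1$ on $[0,n)$ and $\ep_n=1/8$ on $[n,\infty)$, gives $s(n)\le1/2$ for some $n$. This proves (i).

The hypothesis of (iii) implies Condition~\ref{weak}. By \eqref{sigma} we can choose $T$ and $\delta$ with $\e^{rT}m_T(\delta)<1$. Multiply \eqref{rec} by $\e^{r(t+T)}$ and iterate from a fixed large time, using $u\le1$. This gives the bound in (iii), and hence $r_*\ge\min\{\alpha,\theta,\sigma\}$.

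For the reverse inequality, test with $F(\nu)=\e^{-\nu(1)}$ to get
\begin{equation}\label{low}
D(N_t,N_\infty)\ge\e^{-J(0)}J(t),\qquad d_t(\mu)\ge\e^{-J(0)}\big(1-\e^{-\mu(V_t1)}\big).
\end{equation}
Let $0<r<r_*$. The first inequality gives $\theta\ge r$. Lemma~\ref{baire} applies with $\ep_n(t)=n\e^{-rt}$ and gives $\sigma\ge r$. It also gives $d_t(\delta\cdot\delta_x)\le2n\e^{-rt}$ for all $x\in E$, so $\alpha\ge r$ by the second inequality.
\end{proof}

\begin{corollary}\label{auto}
An MBI-process is exponentially ergodic if and only if it is ergodic and $\alpha\wedge\theta>0$.
\end{corollary}

\begin{remark}\label{poly}
Slower rates are determined as well. Let the process be ergodic and let $g>0$ decrease with $g(t+1)/g(t)\to1$. Dividing \eqref{rec} by $g(t+T)$ shows that $\mu(V_t1)+J(t)=O(g(t))$ implies $u(t)=O(g(t))$. Matching lower bounds are given by \eqref{low}.
\end{remark}

\section{Dawson--Watanabe superprocesses}

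Let $\xi$ be a Borel right process in $E$ with semigroup $(P_t)$, and let
\[
\phi(x,f)=b(x)f(x)+c(x)f(x)^2-\eta(x,f)+\int\big[\e^{-\nu(f)}-1+f(x)\nu(\{x\})\big]H(x,\dd\nu).
\]
Here $b$ and $c\ge0$ are bounded, $\eta$ is a bounded kernel, and $\int[\nu(1)\wedge\nu(1)^2+\nu(E\setminus\{x\})]H(x,\dd\nu)$ is bounded in $x$. For the $(\xi,\phi)$-superprocess, $V_tf$ is the unique locally bounded nonnegative solution of
\begin{equation}\label{evol}
V_tf=P_tf-\int_0^tP_{t-r}[\phi(\cdot,V_rf)]\,\dd r.
\end{equation}
By Jensen's inequality and Li (2020, Theorem~3.1), $\|V_t1\|\le\e^{-\beta_*t}$, where
\[
\beta_*=\inf_x\Big[b(x)-\eta(x,1)-\int\nu(E\setminus\{x\})H(x,\dd\nu)\Big].
\]
Thus $\alpha\ge\beta_*$. We say that the immigration has \emph{mechanism} $\psi$ if
\begin{equation}\label{psi}
\Phi_t(f)=\int_0^t\psi(V_rf)\,\dd r,\qquad\psi(f)=\beta(f)+\int(1-\e^{-\nu(f)})G(\dd\nu),
\end{equation}
where $\beta\in M(E)$ and $\int(1\wedge\nu(1))G(\dd\nu)<\infty$. For general immigration let
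\[
p=\sup\Big\{q\ge0:\int_{\{\nu(1)>1\}}\nu(1)^qN_1(\dd\nu)<\infty\Big\}.
\]
When \eqref{psi} holds, we define $p$ with $G$ in place of $N_1$.

\begin{theorem}\label{moment}
If $\alpha>0$ and $p>0$, then Condition~\ref{weak} holds and $\theta\ge\alpha(1\wedge p)$. If $\xi$ is conservative, the immigration superprocess is exponentially ergodic if and only if $\alpha>0$, $p>0$ and $s(T)<1$ for some $T$.
\end{theorem}

\begin{proof}
We may assume that there is immigration. For constants $z\ge0$ let $\Psi(z)=\psi(z)$ in case \eqref{psi}, and $\Psi(z)=1-\e^{-\Phi_1(z)}$ otherwise. Then
\begin{equation}\label{index}
\liminf_{z\downarrow0}\frac{\log\Psi(z)}{\log z}=1\wedge p.
\end{equation}
Indeed, ``$\ge$'' follows from $1-\e^{-x}\le x^q$ for $0<q\le1$. For ``$\le$'', note that $\Psi(z)\ge z\Psi(1)$ for $z\le1$, and that $\Psi(z)$ is at least $1-\e^{-1}$ times the measure of $\{\nu(1)>1/z\}$.

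Now $J(t)=\sum_{k\ge0}\Phi_1(V_{t+k}1)$, and $J(t)=\int_t^\infty\psi(V_r1)\dd r$ in case \eqref{psi}. So \eqref{index} gives the first assertion. By Theorem~\ref{main} it remains to show that $\alpha\wedge\theta>0$ implies $p>0$ when $\xi$ is conservative. As $\alpha>0$, we have $\sup_t\|V_t1\|<\infty$. Hence $\phi(x,V_t1)\le aV_t1(x)$ for a constant $a>0$. Rewriting \eqref{evol} with the semigroup $\e^{-at}P_t$ gives $V_t1\ge\e^{-at}$. Therefore $J(t)\ge\Psi(\e^{-a(t+1)})$, and $\theta\le a(1\wedge p)$ by \eqref{index}.
\end{proof}

A one-type mechanism $g$ satisfies \emph{Grey's condition} if $g(z)>0$ for large $z$ and $\int^\infty\dd z/g(z)<\infty$. Under the Grey type hypothesis of Li (2020), the functions $\bar V_t=\lim_{z\to\infty}V_tz$ are bounded for $t>0$; see his Corollary~3.6.

\begin{corollary}\label{grey}
Suppose that $\bar V_T$ is bounded for some $T$. Then $s(T)=0$, Condition~\ref{weak} is equivalent to ergodicity, and under it $r_*=\alpha\wedge\theta$.
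\end{corollary}

\begin{proof}
In the coupling used for \eqref{W}, $Y_+=Y_-=0$ with probability $\exp\{-|\mu-\nu|(\bar V_T)\}$. So $s(T)=0$, and Theorem~\ref{main} applies with $\sigma=\infty$.
\end{proof}

If $\beta_*>0$ and $N_\infty$ has a first moment, then $J(t)=O(\e^{-\beta_*t})$. So Theorem~\ref{main}(iii) contains Corollary~4.18(iii) of Li (2020). We next obtain $s(t)=0$ without extinction. The following condition allows all local mechanisms of finite variation, as well as $z\log(1+z)$.

\begin{condition}\label{ultra}
{\rm(a)} The branching is local, that is, $\phi(x,f)=\phi(x,f(x))$, and for every $\delta>0$ we have $\phi(x,z)\le C_\delta z(1+z^\delta)$ for all $x\in E$ and $z\ge0$.

{\rm(b)} There are a probability $\varrho$ on $E$ and $C,n>0$ with $P_t(x,\cdot)\le Ct^{-n}\varrho$ for all $x$ and $0<t\le1$.

{\rm(c)} The immigration has a mechanism, and $G$ dominates the image of $\varrho(\dd x)\ell(\dd u)$ under $(x,u)\mapsto u\delta_x$. Here $\ell$ is a measure on $(0,1]$ with $\liminf_{\ep\downarrow0}\ep^{a-2}\int_0^\ep u^2\ell(\dd u)>0$ for some $a>0$.
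\end{condition}

\begin{theorem}\label{smooth}
Under Condition~\ref{ultra} we have $s(t)=0$ for all $t>0$. Hence the process is strong Feller in total variation, Condition~\ref{weak} is equivalent to ergodicity, and under it $r_*=\alpha\wedge\theta$.
\end{theorem}

We shall imitate the offspring of a small initial mass by extra immigrants, and then repeat this on the much smaller error. Adding Poisson points is a device of Wang (2011), also used by Chen and Ma (2026). The iteration resembles the control scheme of Lebeau and Robbiano (1995).

\begin{proof}
Extra immigration only decreases $s(t)$. So we may assume that $\beta=0$ and that $G$ equals the image measure in (c). Then $N_\tau$ is the law of a sum of independent random measures with laws $Q_{\tau-t}(u\delta_x)$. The sum is over the points $(t,x,u)$ of a Poisson measure with intensity $\dd t\,\varrho(\dd x)\ell(\dd u)$, $0<t<\tau$. Fix $\chi>0$ so small that
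\[
2-(2n+1)\chi-(2-a)(1+(n+2)\chi)\ge2\chi .
\]
Let $h>0$ be small and $\mu(1)\le h$. Constants $C$ will not depend on $h$ or $\mu$. Put
\[
\tau=h^\chi,\qquad K=h^{-1-\chi},\qquad\ep=h^{1+(n+2)\chi},\qquad I=\int_0^\ep u^2\ell(\dd u).
\]

\emph{Step 1.} Let $f\in B(E)^+$ with $\varrho(f)\le K$, and let $0<t\le\tau$. Put $k(x,z)=\phi(x,z)/z$, with $k(x,0)=b(x)$. By \eqref{evol} and the Feynman--Kac formula,
\[
V_tf(x)=\bE_x\Big[f(\xi_t)\exp\Big\{-\int_0^tk\big(\xi_r,V_{t-r}f(\xi_r)\big)\dd r\Big\}\Big].
\]
Since $k\ge-\|b\|$, we get $V_tf\le Ct^{-n}K$. By (a), the integral in the exponent is then at most $C\tau^{1-n\delta}K^\delta$. This is at most $Ch^{\chi/2}$ for a small fixed $\delta$. Thus
\begin{equation}\label{FK}
(1-Ch^{\chi/2})P_tf\le V_tf\le Ct^{-n}K.
\end{equation}

\emph{Step 2.} Let $Y'$ be the offspring at time $\tau$ of additional immigrants with intensity
\[
3(\tau I)^{-1}\,\dd t\,(\mu P_t)(\dd x)\,u\,\ell(\dd u),\qquad\tau/3<t<2\tau/3,\quad u\le\ep.
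\]
Its density $g$ with respect to the original intensity is at most $Cuh\tau^{-n-1}I^{-1}1_{\{u\le\ep\}}$. Hence $\int g^2\le Ch^2\tau^{-2n-1}I^{-1}\le Ch^{2\chi}$. The likelihood ratio of the two Poisson measures has second moment $\exp\int g^2$. Therefore
\begin{equation}\label{poi}
D\big(N_\tau*\mathrm{Law}(Y'),N_\tau\big)\le Ch^\chi .
\end{equation}

\emph{Step 3.} Let $Y$ have law $Q_\tau(\mu)$ and put $\bar\mu=\mu P_\tau$. With $\vartheta=Ch^{\chi/2}$, both $X=Y$ and $X=Y'$ satisfy
\begin{equation}\label{conc}
\bE X(1)\le(1+\vartheta)\bar\mu(1),\qquad-\log\bE\e^{-X(f)}\ge(1-\vartheta)\bar\mu(f)\quad\text{if }\varrho(f)\le K.
\end{equation}
The first bound holds because the mean semigroup is at most $\e^{\|b\|t}P_t$. For $Y$ the second is \eqref{FK}. For $Y'$ use also $1-\e^{-y}\ge y(1-y)$, with $y=uV_{\tau-t}f(x)\le C\ep\tau^{-n}K=Ch^\chi$.

Take $f=K1_B/\varrho(B)$ in \eqref{conc} and use $y_+\le\e^y$. This gives
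\[
\bE\big[(1-\vartheta)\bar\mu(B)-X(B)\big]_+\le\varrho(B)/K,
\]
which also holds if $\varrho(B)=0$, since $\bar\mu\ll\varrho$. Sum over increasing finite partitions generating the Borel sets. It follows that the positive part of $(1-\vartheta)\bar\mu-X$ has expected mass at most $1/K$. With the first bound in \eqref{conc} we obtain $\bE\|X-\bar\mu\|_\var\le3\vartheta h+2/K\le Ch^{1+\chi/2}$. So for independent $Y$ and $Y'$,
\begin{equation}\label{close}
\bP\big(\|Y-Y'\|_\var>h^{1+\chi/4}\big)\le Ch^{\chi/4}.
\end{equation}

\emph{Step 4.} For Borel $F$ with values in $[0,1]$ let $\omega(F,h)=\sup\{|F(\mu)-F(\nu)|:\|\mu-\nu\|_\var\le h\}$. Compare both $Q_\tau^NF(\mu)$ and $Q_\tau^NF(\nu)$ with $Q_\tau^NF(\mu\wedge\nu)$, applying \eqref{poi} and \eqref{close} to $(\mu-\nu)_\pm$. We get
\[
\omega(Q^N_\tau F,h)\le Ch^{\chi/4}+2\omega(F,h^{1+\chi/4}).
\]
Fix $t>0$. Put $h_k=h^{(1+\chi/4)^k}$, with $h$ so small that $\sum_kh_k^\chi\le t$. For a test function $F$, iteration and \eqref{W} give
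\[
\omega(Q^N_tF,h)\le C\sum_{k<j}2^kh_k^{\chi/4}+C_{F,t}\,2^jh_j .
\]
Let $j\to\infty$ and use \eqref{test}. Then $m_t(h)\le C\sum_k2^kh_k^{\chi/4}$, which tends to $0$ with $h$.
\end{proof}

\section{Multi-type CBI-processes}

Now let $E=\{1,\dots,d\}$, so that $M(E)=\R_+^d$. States are row vectors, arguments of Laplace transforms are columns, $|y|=\sum_i|y_i|$, and $\one$ is the vector of ones. The mechanisms are
\begin{align*}
\phi_i(\lambda)&=b_i\lambda_i+c_i\lambda_i^2-\ip{\eta_i}{\lambda}+\int\big(\e^{-\ip{\lambda}{u}}-1+\lambda_iu_i\big)H_i(\dd u),\\
\psi(\lambda)&=\ip{\beta}{\lambda}+\int\big(1-\e^{-\ip{\lambda}{u}}\big)G(\dd u),
\end{align*}
with $\eta_{ii}=0$ and the integrability conditions of Section~3. We write $v_t(\lambda)=V_t\lambda$, so $\dot v=-\phi(v)$. The mean of $Q_t(x)$ is $x\e^{tA}$, where $a_{ii}=-b_i$ and $a_{ij}=\eta_{ij}+\int u_jH_i(\dd u)$ for $j\ne i$. The law $N_t$ is infinitely divisible, and $\Pi_t$ denotes its L\'evy measure.

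Let $R$ be the set of types \emph{reached by immigration}. It is the smallest set that contains every $j$ with $\beta_j+G(u_j>0)>0$ and such that $i\in R$ and $a_{ij}>0$ imply $j\in R$. Let $\R^R$ be the space of vectors vanishing outside $R$. The types in $R$ form a CBI-process by themselves, and $N_t$ is carried by $\R^R$. Define the set of noise directions and its invariant span by
\[
S=\operatorname{supp}G\cup\bigcup_{i\in R}\operatorname{supp}H_i\cup\{e_i:i\in R,\ c_i>0\},\qquad
L=\operatorname{span}\{uA^k:u\in S,\ 0\le k<d\}.
\]
Then $L\subset\R^R$. Type $i$ is called a \emph{Grey type} if $g_i(z):=\phi_i(ze_i)$ satisfies Grey's condition.

We shall use the factorization $\phi(\lambda)=\kappa(\lambda)\lambda$, where
\[
\kappa_{ij}(\lambda)=-a_{ij}+c_i\lambda_i1_{\{i=j\}}+\int u_j\int_0^1\big(1-\e^{-r\ip{\lambda}{u}}\big)\dd r\,H_i(\dd u).
\]
The entries increase with $\lambda$, and $\kappa(\lambda)\to-A$ as $\lambda\to0$. Each $\kappa_{ii}$ is a constant plus the Laplace exponent of a subordinator in $\R_+^d$. For $j\ne i$, the function $-\kappa_{ij}$ is the Laplace transform of a positive measure of mass $a_{ij}$. Let $\mathscr A$ be the algebra of Laplace transforms of finite signed measures on $\R_+^d$. Put
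\[
\alpha_i=-\lim_{t\to\infty}t^{-1}\log(\e^{tA}\one)_i .
\]
Then $-\alpha_i$ is the largest real eigenvalue of $A$ restricted to the types accessible from $i$.

\begin{lemma}\label{kappa}
Suppose that $v_t(\one)\to0$. Then $-t^{-1}\log v^i_t(\one)\to\alpha_i$ for each $i$, and the entries of $\lambda\mapsto\kappa(\one+\lambda)^{-1}$ belong to $\mathscr A$.
\end{lemma}

\begin{proof}
Write $v_t=v_t(\one)$. All its coordinates are positive, since $\dot v^i\ge-\kappa_{ii}(v)v^i$. Given $\ep>0$, choose $t_0$ with $v_t\le\ep\one$ for $t\ge t_0$. Then $\dot v\ge-\kappa(\ep\one)v$ after $t_0$. The matrix $-\kappa(\ep\one)$ has nonnegative off-diagonal entries, so
\[
\e^{-(t-t_0)\kappa(\ep\one)}v_{t_0}\le v_t\le\e^{tA}\one,\qquad t\ge t_0.
\]
Off the diagonal, $-\kappa(\ep\one)$ and $A$ have the same zero entries. Letting $\ep\to0$ and using the continuity of eigenvalues gives the first assertion.

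Taking $\ep=1$ shows that $\e^{-t\kappa(\one)}$ tends to zero, hence exponentially fast. Expand $\e^{-t\kappa(\one+\lambda)}$ in the Dyson series around the diagonal part of $\kappa$. Every term is the Laplace transform of a matrix of positive measures, and the total masses add up to $\e^{-t\kappa(\one)}$. Integration over $t\in(0,\infty)$ gives the second assertion.
\end{proof}

The next proposition is the source of regularity. For Ornstein--Uhlenbeck type processes, results of this kind go back to Sato (1982) and Yamazato (1983); see also Priola and Zabczyk (2009). There a jump is carried along a smooth curve, whereas here it starts a random path that may have infinite variation. We therefore apply Cramer's rule to the forward equation, in the spirit of the study of measures under divergence constraints; compare De~Philippis and Rindler (2016).

\begin{proposition}\label{ac}
Suppose that $v_t(\one)\to0$. For every $t>0$ and every Lebesgue null Borel set $B\subset\R^d$,
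\[
\Pi_t^{\otimes d}\big\{(y^1,\dots,y^d):\det(y^1,\dots,y^d)\ne0,\ y^1+\dots+y^d\in B\big\}=0.
\]
\end{proposition}

\begin{proof}
Fix $\ep\in(0,1)$ and $x^1,\dots,x^d\in\R_+^d$. Put
\[
K_x=\frac1\ep\int_0^\ep Q_r(x)\,\dd r,\qquad M_{ji}(\lambda)=\int y_i\e^{-\ip{\one+\lambda}{y}}K_{x^j}(\dd y)\in\mathscr A.
\]
The flow property gives $\partial_rv_r(\lambda)=-\sum_i\phi_i(\lambda)\partial_iv_r(\lambda)$ in the open orthant. Hence
\[
\partial_r\e^{-\ip{x}{v_r(\lambda)}}=\sum_i\phi_i(\lambda)\int y_i\e^{-\ip{\lambda}{y}}Q_r(x,\dd y).
\]
Integrating over $r\in(0,\ep)$, we see that the entries of the vector $M(\lambda)\phi(\one+\lambda)$ lie in $\mathscr A$. By Lemma~\ref{kappa}, so do the entries of
\[
\det M(\lambda)\,(\one+\lambda)=\kappa(\one+\lambda)^{-1}\operatorname{adj}M(\lambda)\;M(\lambda)\phi(\one+\lambda).
\]
By multilinearity, $\det M$ is the Laplace transform of the image $\Delta$ of
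\[
\det(y^1,\dots,y^d)\prod_j\e^{-|y^j|}K_{x^j}(\dd y^j)
\]
under addition. We have shown that $(1+\lambda_k)\det M(\lambda)\in\mathscr A$ for each $k$. So $\Delta$ is the convolution of a finite signed measure with the exponential law on the $k$th axis, for each $k$. Hence translation of $\Delta$ is continuous in total variation. Thus $\Delta$ is the limit in total variation of its mollifications, and $\Delta(B)=0$.

For a function $f$ on $(\R_+^d\setminus\{0\})^d$, extended by zero, put
\[
T_\ep f(x^1,\dots,x^d)=\int f\,\dd(K_{x^1}\otimes\dots\otimes K_{x^d}).
\]
We have proved that $T_\ep F=0$, where $F=\det(y^1,\dots,y^d)\,\e^{-\sum_j|y^j|}\,1_B(\sum_jy^j)$. The identity $\Phi_{t+r}=\Phi_r+\Phi_t\circ v_r$ gives $\Pi_tQ_r\le\Pi_{t+r}\le\Pi_{t+1}$ away from the origin for $r\le1$. So $T_\ep$ is a contraction from $L^1(\Pi_{t+1}^{\otimes d})$ to $L^1(\Pi_t^{\otimes d})$. The first space contains $F$, since $|\det|\le\prod_j|y^j|$. For continuous $f$ with compact support, $T_\ep f\to f$ boundedly and pointwise as $\ep\to0$. By density, $T_\ep F\to F$ in $L^1(\Pi_t^{\otimes d})$ on compact sets. Hence $F=0$ almost everywhere.
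\end{proof}

Define
\[
\Lambda_t=\inf_{\zeta\ne0}\Pi_t\{y:\ip{\zeta}{y}\ne0\}.
\]
The infimum is attained, by Fatou's lemma and the compactness of the unit sphere.

\begin{corollary}\label{sing}
Suppose that $v_t(\one)\to0$. Then the mass of the singular part of $N_t$ and the number $s(t)$ are both at most $\e^{-\Lambda_t}\sum_{k<d}\Lambda_t^k/k!$, read as $0$ if $\Lambda_t=\infty$.
\end{corollary}

\begin{proof}
Realize $N_t$ as the law of $Z$, a constant plus the sum of the points of a Poisson measure with intensity $\Pi_t$. Let $B$ be a null set. By the Mecke formula and Proposition~\ref{ac},
\[
\bP(Z\in B,\text{ the points span }\R^d)\le\bE\,\Pi_t^{\otimes d}\Big\{\det\ne0,\ \sum_jy^j\in B-Z\Big\}=0.
\]
Split the Poisson measure into $k$ independent parts with intensity $\Pi_t/k$. As long as the span of the previous parts is proper, the next part enlarges it with probability at least $1-\e^{-\Lambda_t/k}$. So the points fail to span with probability at most $\bP(\mathrm{Bin}(k,1-\e^{-\Lambda_t/k})<d)$. Letting $k\to\infty$ bounds the singular mass.

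Translation is continuous in $L^1$, so $\limsup_{y\to0}D(N_t*\delta_y,N_t)$ is at most the singular mass. Since $Q_t(x)\to\delta_0$ weakly as $x\to0$, the bound for $s(t)$ follows.
\end{proof}

\begin{lemma}\label{kalman}
Suppose that $R=E$, and let $t>0$. If $L=\R^d$, then $\Lambda_t>0$. Otherwise $s(t)=1$.
\end{lemma}

\begin{proof}
For $\zeta\ne0$ let $v_r=v_r(\one)$, $w_r=\partial_\zeta v_r(\one)$ and $z_r=-\partial_\zeta^2v_r(\one)$. Then $w^i_r$ and $z_r^i$ are the mean and the variance of $\ip{\zeta}{y}$ under the normalization of $\e^{-|y|}Q_r(e_i,\dd y)$. In particular $z_r\ge0$. Differentiating the equations for $v$ and $\Phi$ gives $\dot w=-\phi'(v)w$ and
\begin{gather}
\dot z^i=-\sum_j\partial_j\phi_i(v)z^j+2c_i(w^i)^2+\int\ip{w}{u}^2\e^{-\ip{v}{u}}H_i(\dd u),\label{z}\\
\int\ip{\zeta}{y}^2\e^{-|y|}\Pi_t(\dd y)=\int_0^t\Big[\sum_j\partial_j\psi(v_r)z_r^j+\int\ip{w_r}{u}^2\e^{-\ip{v_r}{u}}G(\dd u)\Big]\dd r.\label{var}
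\end{gather}
For $j\ne i$ we have $-\partial_j\phi_i(v)\ge0$, with strict inequality if $a_{ij}>0$. Also $\phi'(v)w=-Aw$ whenever $w\perp S$.

Suppose that $\Pi_t$ is carried by $\zeta^\perp$. By \eqref{var}, on $[0,t]$ we have $w\perp\operatorname{supp}G$, and $z^j\equiv0$ for every $j$ with $\beta_j+G(u_j>0)>0$. If $z^i\equiv0$, all the terms on the right of \eqref{z} are nonnegative and so vanish. In particular $z^j\equiv0$ when $a_{ij}>0$. As $R=E$, we conclude that $z\equiv0$ and $w_r\perp S$ on $[0,t]$. Hence $w_r=\e^{rA}\zeta$, and differentiating at $r=0$ gives $\zeta\perp L$. This proves the first assertion.

If $0\ne\zeta\perp L$, then $\e^{rA}\zeta\perp S$ for all $r$. By uniqueness $w_r=\e^{rA}\zeta$ and $z\equiv0$. So $\ip{\zeta}{y}=x\e^{tA}\zeta$ almost surely under $Q_t(x)$, and $\ip{\zeta}{y}$ is constant under $N_t$ by \eqref{var}. There are arbitrarily small $x\in\R_+^d$ with $x\e^{tA}\zeta\ne0$. For them $Q_t^N(x)$ and $N_t$ are mutually singular.
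\end{proof}

\begin{theorem}\label{finite}
A multi-type CBI-process is ergodic if and only if Condition~\ref{weak} holds together with
\begin{center}
{\rm(a)} $L=\R^R$;\qquad{\rm(b)} every type outside $R$ is a Grey type.
\end{center}
It is exponentially ergodic if and only if {\rm(a)} and {\rm(b)} hold, all eigenvalues of $A$ have negative real part, and $\int_{\{|u|>1\}}|u|^qG(\dd u)<\infty$ for some $q>0$.
\end{theorem}

\begin{proof}
Assume Condition~\ref{weak}. By Theorem~\ref{main}(i) we must show that $s(t)<1$ for some $t$ exactly when (a) and (b) hold. If (a) fails, Lemma~\ref{kalman} applied to the types in $R$ gives $s\equiv1$.

The role of (b) is the extinction criterion of Chaumont and Marolleau (2021); we include the short argument. Let $\bar v_t=\lim_{z\to\infty}v_t(z1_{E\setminus R})$. Its coordinates in $R$ vanish, and $Q_t(x,\R^R)=\e^{-\ip{x}{\bar v_t}}$. Since $-a_{ij}\le\partial_j\phi_i\le0$ for $j\ne i$, we have
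\[
g_i(\lambda_i)-C\max_j\lambda_j\le\phi_i(\lambda)\le g_i(\lambda_i).
\]
If $i\notin R$ is not a Grey type, then $\dot v^i\ge-g_i(v^i)$ forces $\bar v^i_t=\infty$ for all $t$. So $Q_t^N(\delta e_i)$ does not charge $\R^R$ for any $\delta>0$, and $s\equiv1$.

If (b) holds, convexity gives $g_i(z)/z\to\infty$ for $i\notin R$. So $m=\max_iv^i$ satisfies $\dot m\le-\frac12\min_{i\notin R}g_i(m)$ almost everywhere while it is large. The function $1/\min_{i\notin R}g_i$ is integrable at infinity, so $\bar v_t$ is finite for $t>0$.

Now assume (a) and (b). As $x\to0$ we have $Q_t(x)\to\delta_0$ weakly and $Q_t(x,\R^R)\to1$. If $R$ is empty, this gives $s(t)=0$. Otherwise, by Lemma~\ref{kalman} and Corollary~\ref{sing} applied to the types in $R$, the law $N_t$ has a nonzero absolutely continuous part on $\R^R$. Thus $\limsup D(N_t*\delta_y,N_t)<1$ as $y\to0$ in $\R^R$, and $s(t)<1$.

By Lemma~\ref{kappa} and the bound $v_t(\one)\le\e^{tA}\one$, we have $\alpha>0$ exactly when all eigenvalues of $A$ have negative real part. The second assertion now follows from Theorem~\ref{moment}.
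\end{proof}

To evaluate the exponent, put
\[
p_i=\sup\Big\{q\ge0:\int_{\{u_i>1\}}u_i^qG(\dd u)<\infty\Big\},\qquad r_0=\min_i\alpha_i(1\wedge p_i).
\]

\begin{theorem}\label{exponent}
Assume Condition~\ref{weak}. If all types are Grey types, then $r_*=r_0$. If $N_\infty$ has a density, which is the case whenever $\Lambda_t\to\infty$, then
\[
r_*=\min\Big\{r_0,\ \liminf_{t\to\infty}\frac{\Lambda_t}t\Big\}.
\]
\end{theorem}

\begin{proof}
Lemma~\ref{kappa} gives $\alpha=\min_i\alpha_i$. We have $\max_i\psi(\lambda_ie_i)\le\psi(\lambda)\le\sum_i\psi(\lambda_ie_i)$ and $J(t)=\int_t^\infty\psi(v_r(\one))\dd r$. Applying \eqref{index} to each nonzero function $z\mapsto\psi(ze_i)$, we get $\alpha\wedge\theta=r_0$.

If all types are Grey types, the argument of the last proof with $E$ in place of $E\setminus R$ shows that $\bar V_t$ is finite. So Corollary~\ref{grey} applies.

In general, Corollary~\ref{sing} gives $\sigma\ge\liminf\Lambda_t/t$. Since $N_t$ is a convolution factor of $N_\infty$, it also shows that $N_\infty$ has a density if $\Lambda_t\to\infty$. On the other hand, $N_t$ gives mass at least $\e^{-\Lambda_t}$ to some affine hyperplane. If $N_\infty$ has a density, it follows that $D(N_t,N_\infty)\ge\e^{-\Lambda_t}$, so $r_*\le\liminf\Lambda_t/t$. Theorem~\ref{main}(ii) completes the proof.
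\end{proof}

\section{Examples}

\begin{example}\label{onetype}
Let $d=1$, $b>0$ and $\int_1^\infty\log u\,G(\dd u)<\infty$, so that Condition~\ref{weak} holds. Under Grey's condition $r_*=b(1\wedge p)$. If Grey's condition fails, then
\[
r_*=\min\{b,\ bp,\ \Lambda\},\qquad\Lambda=G(0,\infty)+\frac{\beta H(0,\infty)}{a},\qquad a=b+\int u\,H(\dd u).
\]
The last term of $\Lambda$ is read as $0$ if $\beta=0$, and as $\infty$ if $\beta>0$ and $H$ is infinite.

To see this, note that $c=0$ and $v_r(z)\to\infty$ as $z\to\infty$. Hence $v_r(z)/z=\exp\{-\int_0^r\kappa(v_q(z))\dd q\}\to\e^{-ar}$, and
\[
\Lambda_t=\Pi_t(0,\infty)=tG(0,\infty)+\beta\int_0^t\lim_{z\to\infty}\big[v_r(z)-\e^{-ar}z\big]\dd r .
\]
The limit is infinite if $a=\infty$. If $a<\infty$, then $\dot v=-av+\int(1-\e^{-uv})H(\dd u)$, so the limit is $H(0,\infty)(1-\e^{-ar})/a$. Thus $\Lambda_t/t\to\Lambda$, and Theorem~\ref{exponent} applies when $\Lambda>0$. When $\Lambda=0$, the process is not ergodic by Theorem~\ref{finite}.

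Chen and Ma (2026) consider $c=0$, $G=0$ and $\beta>0$, with a regularity assumption on $H$. In that setting we find that exponential ergodicity holds if and only if $H\ne0$. The optimal exponent is $\min\{b,\beta H(0,\infty)/a\}$.
\end{example}

\begin{example}
Let $d=1$, $b>0$, $c>0$ and $G(u,\infty)=(\log u)^{-1-q}$ for large $u$, where $q>0$. Then $\psi(z)\asymp|\log z|^{-1-q}$ as $z\to0$, so $J(t)\asymp t^{-q}$. By Remark~\ref{poly}, $D(N_t,N_\infty)\asymp t^{-q}$. Thus a logarithmic moment does not suffice for exponential ergodicity. In particular, the exponential bound stated under that moment in Theorem~1.3 of the preprint Friesen et al.\ (2020) needs a stronger hypothesis.
\end{example}

\begin{example}\label{torus}
Let $\xi$ be Brownian motion on a flat torus of any dimension, with uniform distribution $\varrho$. For $b>0$ and $0<p<1$ let
\[
\phi(x,z)=bz+z\log(1+z),\qquad\psi(f)=\int\varrho(\dd x)\int_0^\infty\big(1-\e^{-uf(x)}\big)u^{-1-p}\dd u.
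\]
Grey's condition fails and the immigration has infinite mean, but Condition~\ref{ultra} holds with $a=p$. Here $V_t1$ is a constant of order $\e^{-bt}$, and $J(t)\asymp\e^{-bpt}$. Theorems~\ref{main} and~\ref{smooth} give
\[
\|Q_t^N(\mu)-N_\infty\|_\var\le C(1+\mu(1))\e^{-bpt}.
\]
By \eqref{low} this order is attained at $\mu=0$.
\end{example}

\begin{example}\label{still}
Let $E$ be infinite, let there be no motion, and let $\phi$ be local and spatially constant. If Grey's condition fails, then $s\equiv1$ whatever the immigration. Indeed, take distinct points $x_k$ and $\delta>0$. Under $N_t$ we have $\nu(\{x_k\})\to0$ almost surely as $k\to\infty$. Under $Q_t(\delta\cdot\delta_{x_k})$ the mass at $x_k$ is almost surely positive, and its law does not depend on $k$. Hence $d_t(\delta\cdot\delta_{x_k})\to1$. So the process of Example~\ref{torus} ceases to be ergodic when the motion is switched off. Theorem~\ref{finite} does not extend to infinitely many types, however rich the noise.
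\end{example}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Chaumont, L. and Marolleau, M. (2021): Extinction times of multitype, continuous-state branching processes. arXiv:2109.02912.

Chen, S. and Ma, C. (2026): Coupling for one-dimensional subcritical and critical CBI processes with jumps. arXiv:2609.11756.

De Philippis, G. and Rindler, F. (2016): On the structure of $\mathcal A$-free measures and applications. \textit{Ann. of Math.} \textbf{184}, 1017--1039.

Friesen, M. (2019): Long-time behavior for subcritical measure-valued branching processes with immigration. arXiv:1903.05546.

Friesen, M. and Jin, P. (2020): On the anisotropic stable JCIR process. \textit{ALEA} \textbf{17}, 643--674.

Friesen, M., Jin, P., Kremer, J. and R\"udiger, B. (2020): Regularity of transition densities and ergodicity for affine jump-diffusion processes. arXiv:2006.10009.

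Horton, E., Kyprianou, A.E., Mart\'in-Ch\'avez, P., Powell, E. and Rivero, V. (2024): Stability of (sub)critical non-local spatial branching processes with and without immigration. arXiv:2407.05472.

Kulik, A. (2018): \textit{Ergodic Behavior of Markov Processes}. De Gruyter, Berlin.

Lebeau, G. and Robbiano, L. (1995): Contr\^ole exact de l'\'equation de la chaleur. \textit{Comm. Partial Differential Equations} \textbf{20}, 335--356.

Li, Z. (2011): \textit{Measure-Valued Branching Markov Processes}. Springer, Heidelberg.

Li, Z. (2020): Ergodicities and exponential ergodicities of Dawson--Watanabe type processes. arXiv:2002.09111.

Li, Z. and Ma, C. (2015): Asymptotic properties of estimators in a stable Cox--Ingersoll--Ross model. \textit{Stochastic Process. Appl.} \textbf{125}, 3196--3233.

Madras, N. and Sezer, D. (2010): Quantitative bounds for Markov chain convergence: Wasserstein and total variation distances. \textit{Bernoulli} \textbf{16}, 882--908.

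Priola, E. and Zabczyk, J. (2009): Densities for Ornstein--Uhlenbeck processes with jumps. \textit{Bull. Lond. Math. Soc.} \textbf{41}, 41--50.

Sato, K. (1982): Absolute continuity of multivariate distributions of class $L$. \textit{J. Multivariate Anal.} \textbf{12}, 89--94.

Stannat, W. (2003): On transition semigroups of $(A,\Psi)$-superprocesses with immigration. \textit{Ann. Probab.} \textbf{31}, 1377--1412.

Wang, F.-Y. (2011): Coupling for Ornstein--Uhlenbeck processes with jumps. \textit{Bernoulli} \textbf{17}, 1136--1158.

Yamazato, M. (1983): Absolute continuity of operator-self-decomposable distributions on $\R^d$. \textit{J. Multivariate Anal.} \textbf{13}, 550--560.

\endgroup
\end{document}
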